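\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\seps}{\sqrt\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A fractional paraxial wave equation for wave-fronts in three-dimensional non-layered random media}
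\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a high-frequency pulsed beam in a weakly random medium that varies in all three directions, over distances at which scattering removes a fixed fraction of its energy. The fluctuations have two components. The first is stratified but not layered, and may have long-range correlations. The second is granular at the scale of the wavelength, and need not be Gaussian or continuous. Starting from the lossless wave equation, we prove that the wave-front solves a paraxial wave equation with a deterministic memory operator, up to an error that is polynomially small in $L^2$. This operator accounts for backscattering and for scattering at all other wide angles. With long-range correlations, the front follows a random ray driven by a fractional Brownian field and is deformed by a random lens, also beyond caustics. Every power-law attenuation with exponent between $0$ and $3$ is obtained from the wave equation in a single limit. The analysis rests on a weighted energy estimate that expresses causality, and uses neither a Markov structure nor a full multiple-scattering expansion.
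\end{abstract}

\section{Introduction}

Pulses traveling through rocks or biological tissues are attenuated at a rate that is often well fitted by
\begin{equation}\label{eq:power}
|\omega|^\lambda,
\end{equation}
where $\omega$ is the frequency and $\lambda$ is usually not an integer \cite{holm}. Scattering by multiscale heterogeneities is one explanation for this law. Its mathematical basis is the O'Doherty--Anstey (ODA) theory \cite{oda,clouet,fouque}. In a randomly layered medium, the front of a pulse arrives at a random time, but its shape is deterministic and is given by the autocorrelation function of the medium.

Garnier and S{\o}lna obtained \eqref{eq:power} in this way for one-dimensional media \cite{gs-long,gs-frac}. Gomez \cite{gomez} treated beams in three-dimensional layered media with long-range correlations, and derived a paraxial wave equation with a fractional time derivative. He left several problems open. The main one is to allow transverse fluctuations. Two others are to reach the fractional equation in one limit instead of two, and to obtain exponents $\lambda\in(0,1)$. Layering matters because it decouples the transverse Fourier modes. Without it they are all coupled, including the backward, grazing and evanescent ones.

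Results for non-layered media exist in other regimes. S{\o}lna and Papanicolaou \cite{sp} consider locally layered media with short-range correlations and slow transverse variations. For mixing media that vary transversally at the scale of the beam, Garnier and S{\o}lna derive It\^o--Schr\"odinger equations by a moment method, without \cite{gs-coupled} and with \cite{gs-scaling} random backscattering. Gomez and Pinaud \cite{gp} allow long-range correlations, but at an amplitude for which backscattering, and hence the attenuation, vanishes in the limit. The study \cite{bgs} of isotropic long-range media starts from the paraxial model. For media that vary at the scale of the wavelength in all directions, the damping of the mean field was computed formally by Karal and Keller \cite{kk}. Diagrammatic expansions justify kinetic limits and damping laws of this type for lattice waves \cite{ls} and for the Schr\"odinger equation with a Gaussian potential \cite{bkr}.

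The aim of this paper is an ODA theory for non-layered media in which transverse fluctuations, long-range correlations, backscattering and wide-angle scattering all act at leading order. Theorem \ref{th:main} reduces the wave equation, near the front, to a paraxial equation with memory. Theorem \ref{th:ray} describes the limit of the front in the frame of a random ray. Theorem \ref{th:power} gives \eqref{eq:power} for all $\lambda\in(0,3)$. Together they solve the three problems above. To our knowledge, no earlier derivation of a fractional wave equation covers a non-layered medium.

The idea is that a wave scattered at a wide angle falls behind the front and cannot catch up. We measure the energy with the weight $e^{-2K(t-z)}$, which amounts to giving the wavenumber an imaginary part $K$. Scattered waves are then damped at a rate comparable to $K$, and the front is not. The weight is admissible as long as no path is faster than the front by much more than $1/K$. On the other hand, if $K$ exceeds the pointwise strength of the coupling, the scattered waves can be eliminated by a second-order calculation. There is a range of $K$ in which both conditions hold. The weighted estimate is in the spirit of Combes and Thomas \cite{ct}. The other tools are classical: the first-order reflection coefficient of layered media \cite{fouque}, a Lindeberg--Stein type replacement argument, and the expansion of a wave packet around a ray \cite{hepp}.

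Section \ref{sec:model} presents the model and Section \ref{sec:results} the results. Section \ref{sec:causal} contains the deterministic estimates. Sections \ref{sec:strat} and \ref{sec:gran} treat the two components of the medium. The three theorems are proved in Sections \ref{sec:proof1}--\ref{sec:proof3}, and the estimates on the random fields in the appendix.

\section{The wave model}\label{sec:model}

\subsection{Random wave equation}

Write $X=(x,z)\in\R^2\times\R$, and take the background speed equal to $1$. The symbols $\nabla$ and $\Delta$ act on the transverse variable, while $\nabla_X$ and $\Delta_X$ act on $X$. The field $p_\eps$ is the retarded solution of
\begin{equation}\label{eq:wave}
\Delta_X p_\eps-(1+\nu(X))\,\partial_t^2p_\eps=-2\,\partial_t\Big[\Psi\Big(\frac t\eps,\frac x\seps\Big)\Big]\dirac_0(z),
\end{equation}
where $\dirac_{z'}$ is the Dirac mass at $z'$. The profile $\Psi(s,y)$ is a real Schwartz function. Its Fourier transform $\hat\Psi(\omega,y)=\int\Psi(s,y)e^{i\omega s}ds$ vanishes outside a band $\mathfrak B=\{\omega_-\le|\omega|\le\omega_+\}$ with $\omega_->0$. The fluctuations $\nu$ are confined to $0<z<L$, and the wave is recorded in a fixed plane $z=Z>L$.

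\subsection{The random fluctuations}

Fix $\gamma\in(0,1]$ and set
\[
\ell:=\eps^{(1+\gamma)/4},\qquad \delta:=c_*\gamma,
\]
where $c_*>0$ is a small absolute constant determined by the proofs. We take $\nu=\Theta(\nu_s+\nu_g)$, with
\[
\nu_s:=\seps\,\chi(x)\1_{(0,L)}(z)\,V_\eps\Big(\frac x\ell,\frac z\eps\Big),\qquad
\nu_g:=\seps\,\chi(x)\1_{(0,L)}(z)\,U_\eps\Big(\frac X\eps\Big).
\]
The smooth function $\Theta$ satisfies $\sup|\Theta|<1$ and $\Theta(u)=u+O(u^3)$. The cutoff $\chi\in C_c^\infty(\R^2,[0,1])$ equals $1$ near the origin and does not depend on $\eps$. Since waves travel at finite speed, a wide enough cutoff has a negligible effect on the front. The fields $V_\eps$ and $U_\eps$ are real, centered, stationary on $\R^3$, and independent. Either may vanish.

\begin{itemize}
\item[(V)] The \emph{stratified} field $V_\eps(Y,\zeta)$ is Gaussian. Each derivative $V'$ of $V_\eps$ in $Y$, of order $0$ to $7$, is continuous and satisfies $\E\sup_{[0,1]^3}|V'|\le\eps^{-\delta}$. Moreover, $V'(0,\cdot)$ has a spectral density bounded by $\eps^{-\delta}(1+|\xi|^{\gamma-1})$.
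\item[(U)] The \emph{granular} field $U_\eps$ is measurable and $|U_\eps|\le\eps^{-\delta}$. Its restrictions to any two sets at distance larger than $\eps^{-\delta}$ are independent.
\end{itemize}
We write
\[
R(\zeta):=\E[V_\eps(0,0)V_\eps(0,\zeta)]=\int e^{i\xi\zeta}S(\xi)d\xi,\qquad R_g(X):=\E[U_\eps(0)U_\eps(X)].
\]
The basic example is a pair of fields independent of $\eps$, with $R(\zeta)\sim R_0|\zeta|^{-\gamma}$, $\gamma<1$, and with $U$ a two-phase composite. The long-range model of \cite{gomez} is the case where $U=0$ and $V$ is a superposition of Ornstein--Uhlenbeck processes that does not depend on $Y$. The factors $\eps^{-\delta}$ leave room for inner and outer scales that separate from the wavelength as $\eps\to0$.

\subsection{The scaling regime}

As in \cite{gomez}, the wavelength is $\eps$, the beam radius is $\seps$, the fluctuations have size $\seps$, and the propagation distance is of order one. For $\gamma<1$ the travel time fluctuates by $\ell^2$, which is much more than the pulse width. A transverse correlation length $\ell$ then deflects a ray by a distance $\ell$, which is much more than the beam radius. This is the critical transverse scale. Assumption (V) also covers larger scales, and scales smaller by a small power of $\eps$. We set
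\begin{equation}\label{eq:K}
K:=\eps^{-1/2-\gamma/6},\qquad \eta:=\eps K,\qquad\text{so that}\qquad \eps^{-1/2}\ll K\ll\ell^{-2},\quad K\le\eps^{-2/3}.
\end{equation}

\section{The main results}\label{sec:results}

For $\Im\omega>0$, define
\begin{equation}\label{eq:symbols}
\Gamma_\eps(\omega):=\frac{\omega^2}4\int_0^\infty R(\zeta)e^{2i\omega\zeta}d\zeta,\qquad
\Sigma_\eps(\omega):=-\frac{i\omega^3}{8\pi}\int_{\R^3}R_g(X)\frac{e^{i\omega(|X|-z)}}{|X|}dX.
\end{equation}
These are the ODA coefficient and the Karal--Keller coefficient. They have boundary values for almost every real $\omega$, with
\begin{equation}\label{eq:repart}
\Re\Gamma_\eps=\frac\pi4\omega^2S(2\omega)\ge0,\qquad
\Re\Sigma_\eps=\frac{\omega^4}{32\pi^2}\int_{|n|=1}\hat R_g\big(\omega(n-e_z)\big)dn\ge0,
\end{equation}
where $\hat R_g(q)=\int R_g(X)e^{-iq\cdot X}dX$. Let $\calI_\eps$ be the causal operator with symbol $i\omega(\Gamma_\eps+\Sigma_\eps)$, that is,
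\[
\calI_\eps\psi(s)=\frac18\int_0^\infty R\Big(\frac\tau2\Big)\partial_s^3\psi(s-\tau)d\tau+\frac1{8\pi}\int_{\R^3}R_g(X)\,\partial_s^4\psi(s-|X|+z)\frac{dX}{|X|}.
\]
Consider the paraxial wave equation
\begin{equation}\label{eq:parax}
\partial_{sz}^2\psi_\eps-\frac12\Delta_y\psi_\eps+\frac{\nu_s(\seps y,z)}{2\eps}\partial_s^2\psi_\eps-\1_{(0,L)}(z)\,\calI_\eps\psi_\eps=0,\qquad\psi_\eps|_{z=0}=\Psi.
\end{equation}
It is solved frequency by frequency. With $k=\omega/\eps$, we have $\hat\psi_\eps(\omega,y,Z)=e^{-L(\Gamma_\eps+\Sigma_\eps)}\psi^\circ(\seps y,Z)$, where
\begin{equation}\label{eq:schrod}
\partial_z\psi^\circ=\frac i{2k}\Delta\psi^\circ+\frac{ik}2\nu_s\psi^\circ,\qquad\psi^\circ(\cdot,0)=\varphi,
\end{equation}
and $\varphi(x)=\hat\Psi(\omega,x/\seps)$.

\begin{theorem}\label{th:main}
Under (V) and (U),
\[
\lim_{\eps\to0}\Pro\bigg(\Big(\int_{-\infty}^{1/\eta}\!\int_{\R^2}\big|p_\eps(Z+\eps s,\seps y,Z)-\psi_\eps(s,y,Z)\big|^2dy\,ds\Big)^{1/2}>\eps^{\gamma/50}\bigg)=0.
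\]
\end{theorem}

The two waves are compared in the same realization of the medium. The window contains $1/\eta\ge\eps^{-1/3}$ pulse widths, and is much longer than the fluctuations of the travel time. The granular field enters \eqref{eq:parax} only through its covariance. In particular, if $V_\eps=0$ then $\psi_\eps$ is deterministic, so that pulse stabilization holds in media with no layering at all. We have not tried to optimize the exponent $\gamma/50$.

For $\gamma=1$, equation \eqref{eq:parax} is the usual random paraxial model with an added deterministic term. For $\gamma<1$ its potential is large, and the front has to be followed along a ray. Set
\[
B_\eps(Y,z):=\frac{\seps}{2\ell^2}\int_0^{\min(z,L)}V_\eps\Big(Y,\frac{z'}\eps\Big)dz'.
\]
To a field $B\in C([0,Z],C^3(\R^2))$ with $B(\cdot,0)=0$, we associate a ray $Q$, a delay $T$ and a lens $M$ by
\begin{equation}\label{eq:ray}
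\begin{split}
Q'(z)&=\nabla B(Q(z),z)-\int_0^z\nabla^2B(Q,z')\,Q'\,dz',\qquad Q(0)=0,\\
T(z)&=B(Q(z),z)+\int_0^z\Big(\frac12|Q'|^2-\nabla B(Q,z')\cdot Q'\Big)dz',\\
M(z)&=\nabla^2B(Q(z),z)-\int_0^z\nabla^3B(Q,z')\,Q'\,dz'.
\end{split}
\end{equation}
These are integrated forms of $Q''=\nabla\partial_zB$, $T'=\frac12|Q'|^2+\partial_zB$ and $M'=\nabla^2\partial_zB$, evaluated on the ray. They require no regularity in $z$. Let $Q_\eps$ and $T_\eps$ be associated to $B_\eps$. Given a deterministic time correction $t_\eps$, the transmitted front is
\[
p^{tr}_\eps(s,y):=p_\eps\Big(Z+\ell^2T_\eps(Z)+\ell\seps\,Q_\eps'(Z)\cdot y-\eps Lt_\eps+\eps s,\ \ell Q_\eps(Z)+\seps y,\ Z\Big).
\]

\begin{theorem}\label{th:ray}
Assume (V) and (U) with $\gamma<1$. Assume that $B_\eps$ converges in distribution to a field $B$ in $C([0,Z],C^3(\R^2))$, with the topology of locally uniform convergence. Assume also that $|t_\eps|\le\eps^{-1/4}$ and
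\[
\Gamma_\eps(\omega)+\Sigma_\eps(\omega)-i\omega t_\eps\longrightarrow\Gamma_0(\omega)\qquad\text{for almost every }\omega\in\R.
\]
Then \eqref{eq:ray} has almost surely a unique solution on $[0,Z]$, and $(Q_\eps,T_\eps,p_\eps^{tr})$ converges in distribution, in $C^1\times C^0\times L^2_{loc}(\R\times\R^2)$, to $(Q,T,\psi_0(\cdot,\cdot,Z))$. Here
\begin{equation}\label{eq:limit}
\partial_{sz}^2\psi_0-\frac12\Delta_y\psi_0+\frac12\big(y\cdot M'(z)y\big)\partial_s^2\psi_0-\1_{(0,L)}(z)\,\calI_0\psi_0=0,\qquad\psi_0|_{z=0}=\Psi,
\end{equation}
and $\calI_0$ has symbol $i\omega\Gamma_0(\omega)$. The meaning of \eqref{eq:limit} is that $\hat\psi_0=e^{-\Gamma_0\min(z,L)}e^{i\omega y\cdot M(z)y/2}f$, where
\begin{equation}\label{eq:lens}
\partial_zf=\frac i{2\omega}\big(\nabla_y+i\omega M(z)y\big)^2f,\qquad f|_{z=0}=\hat\Psi(\omega,\cdot).
\end{equation}
\end{theorem}

The ray may cross caustics, and it need not be the fastest path. In the layered case $Q=0$ and $M=0$, and we recover the pulse deformation of \cite{gomez}. The convergence there is uniform and holds at $Z=L$, whereas ours is in $L^2_{loc}$ and holds for $Z>L$.

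The last result concerns power laws. Let $D_s^\lambda$ denote the Weyl derivative, with symbol $(-i\omega)^\lambda$.

\begin{theorem}\label{th:power}
For every $\lambda\in(0,3)$, the non-layered media constructed in Section \ref{sec:proof3} satisfy the assumptions of Theorem \ref{th:ray}, and $\Re\Gamma_0(\omega)$ is a positive multiple of $|\omega|^\lambda$. If $\lambda$ is not an integer, then $\calI_0=-c_\lambda D_s^{1+\lambda}$ with $c_\lambda\neq0$. More precisely:
\begin{enumerate}
\item for $\lambda\in(1,2)$, the medium is stratified, and $B$ is a fractional Brownian field with Hurst index $(3-\lambda)/2$;
\item for $\lambda\in(0,1]$, the medium is stratified, and $B$ is a Brownian field;
\item for $\lambda\in[2,3)$, the medium is granular and isotropic, and $B=0$.
\end{enumerate}
\end{theorem}

\paragraph{Conventions.} We write $A\lesssim A'$ for $|A|\le CA'$, and $A\prec A'$ for $|A|\le C\eps^{-C'\delta}A'$, where $C'$ is an absolute constant. Logarithms of $\eps$ are absorbed in $\prec$. We choose $c_*$ so small that each of the finitely many factors $\eps^{-C'\delta}$ below is $o(\eps^{-\gamma/1000})$. The parameter $\eps$ is always small enough. An event is \emph{overwhelming} if its complement has probability $O(\eps^N)$ for all $N$, and that complement is \emph{negligible}. For functions of $x$ we use $\|f\|^2:=\eps^{-1}\int|f|^2dx$, and the associated scalar product and operator norm. From now on $k=\omega/\eps$ is complex, with $\Re\omega\in\mathfrak B$ and $0<\Im k\le K$. The datum $\varphi$ is such that $\varphi(\seps\,\cdot)$ stays in a bounded subset of the Schwartz class.

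\section{Causality estimates}\label{sec:causal}

This section is deterministic. Define
\[
\calP:=\partial_z+\frac1{2ik}\Delta_X-\frac{ik}2\nu,\qquad\text{so that}\qquad\big(\Delta_X+k^2(1+\nu)\big)(e^{ikz}u)=2ike^{ikz}\calP u.
\]
Since $\Im k>0$, the Helmholtz operator is an isomorphism from $H^1(\R^3)$ to $H^{-1}(\R^3)$. The solution of $\calP u=f$ always means the one with $e^{ikz}u\in H^1(\R^3)$. We write $\calG(z,z')\varphi$ for $u(\cdot,z)$ when $f=\varphi\,\dirac_{z'}$. In the frequency domain, \eqref{eq:wave} corresponds to $f=\varphi\,\dirac_0$. For $\nu=0$,
\[
\calG_0(z,z')=k\Lambda^{-1}e^{i\Lambda|z-z'|-ik(z-z')},
\]
where $\Lambda$ is the Fourier multiplier in $x$ with symbol $\Lambda(\kappa)=\sqrt{k^2-|\kappa|^2}$, $\Im\Lambda>0$.

We call $\nu$ \emph{admissible} if it is real, supported in $0\le z\le L$, bounded by $\eps^{1/2-3\delta}$, and of the form
\begin{equation}\label{eq:adm}
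\nu=2\partial_z\theta+\dv_X\bh+\mu,\qquad K|\theta|+K|\nabla_X\theta|^2+K\eps^{-2}|\bh|^2+K|\mu|\le1.
\end{equation}
Here $\theta$ is Lipschitz, and the real functions $\theta$, $\bh$, $\mu$ vanish for $z\notin J:=[-1,L+1]$. The function $\theta$ will be a correction to the travel time, and $\bh$ will absorb the granular oscillations. The reflection $z\mapsto L-z$ preserves admissibility.

\subsection{The weighted energy estimate}

\begin{lemma}\label{lem:energy}
Let $\nu$ be admissible, $k_2:=\Im k$, and $C_1:=3+2(\omega_++1)^2$. Assume $4C_1\le k_2\le K$. Let $\calP u=f$, where $f$ is a compactly supported $L^2_x$-valued measure in $z$, with total variation measure $|f|$. For every interval $I$ of length $1/k_2$,
\begin{equation}\label{eq:energy}
k_2\int_I\|u(z)\|^2dz+\frac{k_2}{|k|^2}\int_\R\|\nabla_Xu(z)\|^2dz\lesssim\int\|u(z)\|\,|f|(dz).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=e^{ikz}u$ and $P=\nabla_Xp/(ik)$. Let $\tau$ be real, Lipschitz and bounded above, and set $\rho=e^{2k_2\tau}$. Multiplying the Helmholtz equation by $\rho\bar p/k$, integrating, and taking imaginary parts gives
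\begin{equation}\label{eq:identity}
k_2\int\rho\Big(|P-p\nabla_X\tau|^2+(1+\nu-|\nabla_X\tau|^2)|p|^2\Big)dX=2\Re\int\rho\,e^{ikz}f\,\bar p.
\end{equation}
We choose
\[
\tau=z+\theta-\frac{m(z)}{k_2},\qquad m'=C_1\1_J+\frac{k_2}4\1_I\le\frac{k_2}2,\qquad m(-\infty)=0.
\]
Strictly speaking, we use $\min(\tau,n)$ and let $n\to\infty$ at the end. For large $n$, the integrand is nonnegative on $\{\tau>n\}$. By \eqref{eq:adm}, and since $m'^2/k_2\le m'/2$,
\[
k_2(1+\nu-|\nabla_X\tau|^2)\ge m'+k_2\dv_X\bh-2\cdot\1_J.
\]
Moreover $\nabla_X(\rho|p|^2)=2\rho\Re\big(ik\bar p(P-p\nabla_X\tau)\big)$. An integration by parts therefore yields
\[
\Big|k_2\int\rho|p|^2\dv_X\bh\Big|\le\frac{k_2}2\int\rho|P-p\nabla_X\tau|^2+2|\omega|^2\int\1_J\rho|p|^2.
\]
By the choice of $C_1$, the left side of \eqref{eq:identity} controls $\int\rho(k_2|P-p\nabla_X\tau|^2+m'|p|^2)$. Finally, $\rho|e^{ikz}|^2$ is bounded above and below, and
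\[
P-p\nabla_X\tau=e^{ikz}\Big(\frac{\nabla_Xu}{ik}-u\Big(\nabla_X\theta-\frac{m'}{k_2}e_z\Big)\Big),\qquad k_2\Big|\nabla_X\theta-\frac{m'}{k_2}e_z\Big|^2\lesssim m'.\qedhere
\]
\end{proof}

By the one-dimensional Sobolev inequality, \eqref{eq:energy} implies $\sup_z\|u(z)\|\lesssim\eps^{-2}|f|(\R)$. For $k_2\le4C_1$ we use \eqref{eq:identity} with $\tau=0$ instead. The two cases give the crude bound
\begin{equation}\label{eq:crude}
\|\calG(Z,0)\|\lesssim\frac{\eps^{-3}}{\Im k},\qquad0<\Im k\le K.
\end{equation}

\subsection{Bounds on the Green operator}

Now let $\Im k=K$. Let $\Pi_\alpha$ be the projection on the transverse wavenumbers $|\kappa|\ge\alpha|k|$, with $0<\alpha\le1$. Writing $\Im\Lambda=nK$ and separating real and imaginary parts in $\Lambda^2=k^2-|\kappa|^2$, we get
\[
\Re\Lambda\,\Im\Lambda=K\Re k,\qquad|\kappa|^2=(1-n^{-2})\big((\Re k)^2+K^2n^2\big).
\]
Hence $\Im\Lambda\ge K$, $|\Lambda+k|\ge|k|$, and $|k/\Lambda|\lesssim\min(\eta^{-1/2},\Im\Lambda/K)$. Considering separately $n\le2$ and $n\ge2$, we also get
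\begin{equation}\label{eq:gap}
\Im\Lambda-K\ge\frac{\alpha^2}8\Im\Lambda\qquad\text{for }|\kappa|\ge\alpha|k|.
\end{equation}
It follows that $\|k\Lambda^{-1}e^{is\Lambda}\|\lesssim\min(\eta^{-1/2},(Ks)^{-1})e^{-Ks/2}$ for $s>0$. The operator $k\Lambda^{-1}e^{is(\Lambda-k)}\Pi_\alpha$ obeys the same bound with $s$ replaced by $\alpha^2s/8$. Set $\beta:=\eps^{\gamma/6-4\delta}$. Since $\sup|k\nu|\log(1/\eps)/K\lesssim\beta$, we obtain
\begin{equation}\label{eq:L1}
\sup|k\nu|\int_0^\infty\|k\Lambda^{-1}e^{is\Lambda}\|ds\lesssim\beta,\qquad\sup|k\nu|\int_\R\|\Pi_\alpha\calG_0(z,z')\|dz'\lesssim\frac\beta{\alpha^2}.
\end{equation}

\begin{proposition}\label{prop:green}
Let $\nu$ be admissible and $\Im k=K$.
\begin{enumerate}
\item[(i)] For all $z,z'$, we have $\|\calG(z,z')\Lambda/k\|\lesssim1$. In particular $\|\calG(z,z')\|\lesssim\eta^{-1/2}$ and $\|\calG(z,0)\varphi\|\lesssim1$.
\item[(ii)] If $|z-z'|\le1/K$, then $\|(\calG-\calG_0)(z,z')\Lambda/k\|\lesssim\beta$.
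\item[(iii)] If $z\le L$ and $\eps^{1/8}\le\alpha\le1$, then $\|\calG(Z,z)\|\lesssim1$ and $\|\calG(Z,z)\Pi_\alpha\|\lesssim\beta/\alpha^2$.
\item[(iv)] For $g\in L^2$, we have $\int_0^L\|\partial_z\calG(Z,z)^*g\|^2dz\lesssim|k|^2K^{-1}\|g\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in H^1(\R^2)$ with $\|g\|=1$, and let $u(z)=\calG(z,z')\Lambda g/k$. The corresponding free solution $u_0$ satisfies $\|u_0(z)\|\le1$, and
\begin{equation}\label{eq:LS}
u(z)-u_0(z)=\frac{ik}2\int\calG_0(z,z'')\,(\nu u)(z'')\,dz''.
\end{equation}
After multiplication by $e^{ik(z-z')}$, the integral operator in \eqref{eq:LS} has norm $O(\beta)$ on $L^\infty_zL^2_x$, by \eqref{eq:L1}. This proves (ii).

For (i), let $N=\sup_z\|u(z)\|$, which is finite by Lemma \ref{lem:energy}. Take $z_1\in I:=[z-1/K,z]$. Subtract from \eqref{eq:LS} the same equation at $z_1$, multiplied by the contraction $e^{i(\Lambda-k)(z-z_1)}$. The contributions of $z''<z_1$ cancel, and \eqref{eq:L1} bounds the others. Thus
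\begin{equation}\label{eq:step}
\|u(z)\|\le\|u(z_1)\|+2+C\beta N.
\end{equation}
Next let $u_0^>=\Pi_{1/2}u_0$. By \eqref{eq:gap}, $\int\|u_0^>\|dz\lesssim1/K$. Hence
\[
\calP(u-u_0^>)=\frac\Lambda k(1-\Pi_{1/2})g\,\dirac_{z'}+\frac{ik}2\nu u_0^>
\]
has bounded total variation, and Lemma \ref{lem:energy} gives $K\int_I\|u\|^2\lesssim N+1$. Averaging \eqref{eq:step} over $z_1\in I$, we obtain $N\le C\sqrt{N+1}+C\beta N$. So $N\lesssim1$. The last claim of (i) follows because $\|\Pi_{1/2}\varphi\|$ is smaller than any power of $\eps$.

For $z\le L$ we have $\calG(Z,z)=e^{i(\Lambda-k)(Z-L)}\calG(L,z)$. The transpose of $\calP$ is the operator $\calP$ of the reflected medium. Denoting by $\calG^\flat$ the Green operator of that medium, we get
\[
\calG(Z,z)^Tg=\calG^\flat(L-z,0)g',\qquad g':=e^{i(\Lambda-k)(Z-L)}g.
\]
We have $\|g'\|\le\|g\|$. By \eqref{eq:gap}, $\|k\Lambda^{-1}\Pi_\alpha g'\|\lesssim\eta^{-1/2}e^{-\alpha^2K(Z-L)/8}\|g\|$, which is smaller than any power of $\eps$ for $\alpha\ge\eps^{1/8}$. In particular $\|k\Lambda^{-1}g'\|\lesssim\|g\|$, and (i) gives the first bound in (iii). The second follows by applying $\Pi_\alpha$ to \eqref{eq:LS} and using \eqref{eq:L1}. Finally, (iv) is Lemma \ref{lem:energy} with $f=g'\dirac_0$.
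\end{proof}

\section{The stratified fluctuations}\label{sec:strat}

\subsection{Estimates on the medium}

We first record two facts on the coefficients \eqref{eq:symbols}. The spectral representation of $R$ gives
\[
\Gamma_\eps=\frac{i\omega^2}4\int\frac{S(\xi)d\xi}{2\omega+\xi}=\frac{i\omega}8R(0)+\frac1{32}\int\xi^2\Big(\frac i{2\omega+\xi}+\frac i{2\omega-\xi}\Big)S(\xi)d\xi,
\]
and the last integral has a nonnegative real part. Also $|\Sigma_\eps|+|\Sigma_\eps'|\prec1$, and $\Re\Sigma_\eps\ge0$ on the real axis. Therefore
\begin{equation}\label{eq:pos}
\Re(\Gamma_\eps+\Sigma_\eps)\ge-1\quad\text{for }0<\Im\omega\le\eta,\qquad\Gamma_\eps+\Sigma_\eps\prec1\quad\text{for }\Im\omega=\eta.
\end{equation}
For $0\le z\le L$, define the first-order reflection coefficient $r$ and the exponents $G$, $G_1$ by
\begin{equation}\label{eq:rG}
\begin{split}
r(x,z)&:=\frac{ik}2\int_z^Le^{2ik(z'-z)}\nu_s(x,z')dz',\\
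G(x,z)&:=\chi^2\Sigma_\eps z-\frac{ik}2\int_0^z\nu_sr\,dz'=:\chi^2(\Gamma_\eps+\Sigma_\eps)z+G_1(x,z).
\end{split}
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:medium}
Each of the following holds with overwhelming probability, for all $x\in\R^2$ and $z,z'\in[0,L]$. The probability bounds are uniform in $k$ and $I$.
\begin{enumerate}
\item[(i)] We have $|\nu_s|\le\eps^{1/2-2\delta}$ and, for $j\le6$,
\[
\nabla^j\nu_s\prec\seps\,\ell^{-j},\qquad\int_z^{z'}\nabla^j\nu_s\,dz''\prec\ell^{2-j}|z-z'|^{1/2}.
\]
\item[(ii)] For a given $k$ with $\Im k=K$, and for $j\le2$, we have $\nabla^jr\prec K^{-1/2}\ell^{-j}$ and $\nabla^jG_1\prec\eps^{\gamma/4}\ell^{-j}$.
\item[(iii)] For a given interval $I$, possibly empty, $\nu_g\1_{z\notin I}=\dv_X\bh+\mu_g$ on $\R^3$. The functions $\bh$ and $\mu_g$ are supported in $z\in J$, and $K\eps^{-2}|\bh|^2+K|\mu_g|\prec\eps^{1/21}$.
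\end{enumerate}
\end{lemma}

Assume that (i) holds, and let $1\le A\prec1$ be the constant in its last estimate. Interpolate $\frac12\int_0^z\nu_s$ linearly in $z$, on a uniform grid of $[0,L]$ whose mesh is at most $A^{-2}$ and comparable to it. Let $\mu_s$ be the slope of the interpolant and $\theta$ the interpolation error, both extended by zero. Then
\begin{equation}\label{eq:theta}
\nu_s=2\partial_z\theta+2\mu_s,\qquad|\nabla^j\theta|\lesssim\ell^{2-j},\qquad|\nabla^j\mu_s|\lesssim A^2\ell^{2-j}\quad(j\le6),\qquad\partial_z\theta\prec\seps.
\end{equation}
Recall that $K\ell^2=\eps^{\gamma/3}$. Consequently, when (i) and (iii) hold, the medium
\[
\nu^I:=\nu_s+\nu_g\1_{z\notin I}
\]
is admissible. Let $\Omega_\eps$ be the overwhelming event on which (i) holds, and (iii) holds for $I=\emptyset$. On $\Omega_\eps$ the true medium $\nu$ is admissible too, since $\nu-\nu^\emptyset\prec\eps^{3/2}$.

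\subsection{The aperture of the paraxial wave}

\begin{lemma}\label{lem:parax}
Assume Lemma \ref{lem:medium}(i). For $0<\Im k\le K$ and $0\le z\le Z$, the solution of \eqref{eq:schrod} satisfies
\[
\|\psi^\circ\|\lesssim\|\varphi\|,\qquad\|\nabla^j\psi^\circ\|\prec(\ell/\eps)^j\quad(j\le4),\qquad\|(1-\chi^2)\psi^\circ\|\prec\ell.
\]
\end{lemma}

\begin{proof}
The function $f=e^{-ik\theta}\psi^\circ$ solves
\[
\partial_zf=\frac i{2k}\Delta f-\Big(\nabla\theta\cdot\nabla+\frac12\Delta\theta\Big)f+ik\tilde\mu f,\qquad\tilde\mu:=\mu_s-\frac12|\nabla\theta|^2.
\]
The first operator on the right is dissipative and the second is skew-adjoint. Also $|\Re(ik\tilde\mu)|\le1$ and $|e^{\pm ik\theta}|\lesssim1$. This gives the first bound.

Set $q=A^2\ell/\eps$, so that $q\ge\eps^{-1/2}\ge1/\ell$. Differentiate the equation $j\le4$ times. In the commutators, the derivatives of $f$ of order $j-n$ are multiplied by $\nabla^{n+2}\theta$ with $n\ge0$, or by $k\nabla^n\tilde\mu$ with $n\ge1$. By \eqref{eq:theta} these coefficients are $O(q^n)$. So Gronwall's lemma applies to $\sum_{j\le4}q^{-2j}\|\nabla^jf\|^2$, with a constant independent of $\eps$, and gives $\|\nabla^jf\|\lesssim q^j$. The same bounds hold for $\psi^\circ$, because $|k\nabla^n\theta|\lesssim q^n$ for $n\ge1$.

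Finally, $(1-\chi^2)f$ solves the same equation with a source of norm $O(\eps q+\ell)$. Its initial value is smaller than any power of $\eps$.
\end{proof}

\subsection{An approximate solution}

Let $\Im k=K$, and assume (i) and (ii) of Lemma \ref{lem:medium}. Set $a:=e^{-G}\psi^\circ$ on $[0,L]$, and
\[
w(z):=\begin{cases}e^{-i(\Lambda+k)z}w(0),&z<0,\\(1+r)a,&0\le z\le L,\\e^{i(\Lambda-k)(z-L)}w(L),&z>L.\end{cases}
\]
This function does not depend on the realization of $U_\eps$. Let $\calP_s$ be the operator $\calP$ of the medium $\nu_s$, and let
\[
\mathcal R:=\calP_sw+\chi^2\Sigma_\eps\1_{(0,L)}w-\varphi\,\dirac_0.
\]

\begin{proposition}\label{prop:approx}
The distribution $\mathcal R$ is supported in $0\le z\le L$. For the Green operator $\calG$ of any admissible medium,
\[
\Big\|\int\calG(Z,z)\mathcal R(z)dz\Big\|\prec\eps^{\gamma/6}.
\]
Moreover $\|w(Z)-e^{-L(\Gamma_\eps+\Sigma_\eps)}\psi^\circ(Z)\|\prec\eps^{\gamma/4}$. For $0<z<L$ we have $\|w\|\lesssim1$ and $\eps\|\nabla_Xw\|\prec\eps^{1/4}$.
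\end{proposition}

\begin{proof}
Primes denote derivatives in $z$. Let $D:=\frac i{2k}e^{-G}\Delta\psi^\circ$. On $(0,L)$,
\[
r'=-2ikr-\frac{ik}2\nu_s,\qquad a'=D+\frac{ik}2\nu_s(1+r)a-\chi^2\Sigma_\eps a.
\]
It follows that
\begin{equation}\label{eq:wprime}
w'+2ikw=2ika+D+f_1,\qquad f_1:=\frac{ik}2\nu_sra-\chi^2\Sigma_\eps a+ra'.
\end{equation}
Insert this in $\calP_sw=\frac1{2ik}(w'+2ikw)'-\frac i{2k}\Delta w-\frac{ik}2\nu_sw$. In the term $\Delta(ra)$, substitute
\[
ra=-\frac1{2ik}\Big((ra)'+\frac{ik}2\nu_sa-ra'\Big).
\]
Outside the slab $\calP_sw=0$, and $w'+2ikw$ equals $-i(\Lambda-k)w$ for $z<0$ and $i(\Lambda+k)w$ for $z>L$. Collecting the jumps, and using $a(0)=\varphi$ and $r(L)=0$, we find
\[
\mathcal R=f_0+\frac1{2ik}\big(\partial_zf_2+g_0\dirac_0+g_L\dirac_L\big).
\]
Here $f_0$ and $f_2$ are extended by zero outside $(0,L)$, and
\begin{align*}
f_0&=\Big(D-\frac i{2k}\Delta a\Big)+\chi^2\Sigma_\eps ra+\frac{D'}{2ik}+\frac1{4k^2}\Delta\Big(\frac{ik}2\nu_sa-ra'\Big),\qquad f_2=f_1+\frac i{2k}\Delta(ra),\\
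g_0&=\Big[i(\Lambda-k)w+D-\frac i{2k}\Delta(ra)\Big]_{z=0},\qquad g_L=\big[i(\Lambda-k)w-D\big]_{z=L}.
\end{align*}

By \eqref{eq:pos} and Lemma \ref{lem:medium}, $|e^{-G}|\lesssim1$, $G'\prec\eps^{-1/2}$, and $\nabla^jG\prec1+\eps^{\gamma/4}\ell^{-j}$ for $j=1,2$. We use Lemma \ref{lem:parax} and the inequalities $1/\ell\le\ell/\eps$ and $\ell^2/\eps\le\eps^{-1/2}$. In the norm $\sum_{j\le2}(\eps/\ell)^j\|\nabla^j\cdot\|$ they give
\[
a\prec1,\qquad D\prec\ell^2/\eps,\qquad a',\ (\psi^\circ)'\prec\eps^{-1/2}.
\]
The first term of $f_0$ is a commutator with $e^{-G}$, and its norm is $\prec\ell+\eps^{\gamma/4}$. The second is $\prec K^{-1/2}$. The last two are $\prec\ell^2\eps^{-1/2}=\eps^{\gamma/2}$. Since $|\Lambda-k|\le|\kappa|^2/|k|$, we conclude that
\[
\|f_0\|\prec\eps^{\gamma/4},\qquad\|f_1\|+\|f_2\|\prec(\eps K)^{-1/2},\qquad|k|^{-1}(\|g_0\|+\|g_L\|)\prec\ell^2.
\]
Proposition \ref{prop:green}(iii) handles $f_0$, $g_0$ and $g_L$. For $f_2$ we test against a unit vector, integrate by parts in $z$, and use Proposition \ref{prop:green}(iv). Its contribution is $\prec K^{-1/2}(\eps K)^{-1/2}=\eps^{\gamma/6}$. The bound on $\nabla_Xw$ follows from Lemma \ref{lem:parax} and from \eqref{eq:wprime}, which reads $w'=-2ikra+D+f_1$.

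It remains to estimate $w(Z)$. By \eqref{eq:pos}, $|e^{-G(L)}-e^{-L(\Gamma_\eps+\Sigma_\eps)}|\prec(1-\chi^2)+\eps^{\gamma/4}$, and Lemma \ref{lem:parax} controls the term $1-\chi^2$. On $[L,Z]$, the exact and paraxial propagators are contractions. The symbols of their generators differ in modulus by
\[
\Big|\Lambda-k+\frac{|\kappa|^2}{2k}\Big|=\frac{|\kappa|^4}{2|k||\Lambda+k|^2}\le\frac{|\kappa|^4}{2|k|^3}.
\]
Exchanging them costs $\prec\ell^4/\eps=\eps^\gamma$.
\end{proof}

\section{The granular fluctuations}\label{sec:gran}

We keep $\Im k=K$, and we freeze a realization of $V_\eps$ satisfying (i) and (ii) of Lemma \ref{lem:medium}. Expectations in this section are over $U_\eps$. Let $\calG^I$ be the Green operator of $\nu^I$. We replace it by $0$ on the negligible event, depending only on $\nu^I$, where Lemma \ref{lem:medium}(iii) fails. All the quantities below are then polynomially bounded, and the identities between them hold outside negligible events, whose contributions we omit. Write
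\[
\calG=\calG^\emptyset,\qquad\calE^I:=\calG^I(Z,0)\varphi-w(Z),\qquad\calE=\calE^\emptyset.
\]
These vectors have bounded norms.

\begin{proposition}\label{prop:gran}
We have $\E\|\calE\|^2\prec\eps^{\gamma/18}$.
\end{proposition}

\begin{proof}
Let $W(z)$ be the multiplication by $\frac{ik}2\nu_g(\cdot,z)$, so that $\|W\|\prec\eps^{-1/2}$. The operator of the medium $\nu^\emptyset$ is $\calP_s-W$. Hence
\[
\calE=\int_0^L\calG(Z,z)\big(W(z)+\chi^2\Sigma_\eps\big)w(z)dz-\int\calG(Z,z)\mathcal R(z)dz.
\]
Set $b(z):=\calG(Z,z)^*\calE$, which is bounded for $z\le L$. By Proposition \ref{prop:approx},
\begin{equation}\label{eq:stein}
\E\|\calE\|^2-\int_0^L\Big(\E\langle W(z)w(z),b(z)\rangle+\langle\chi^2\Sigma_\eps w(z),\E b(z)\rangle\Big)dz\prec\eps^{\gamma/6}.
\end{equation}
We show that the two terms in the integral nearly cancel.

\emph{Step 1: two bounds in mean square.} By (U), the field $x\mapsto U_\eps(x/\eps,z/\eps)$ has variance $\prec1$ and spectral density $\prec\eps^2$. Thus, for deterministic $f$ and a Fourier multiplier $\mathfrak m$,
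\[
\E\|\mathfrak m\,W(z)f\|^2\prec\eps^{-1}\|f\|^2\min\Big(\sup|\mathfrak m|^2,\ \eps^2\int|\mathfrak m|^2d\kappa\Big).
\]
We have $\eps^2\int_{|\kappa|\le2|k|}|k/\Lambda|^2d\kappa\lesssim\log(1/\eps)$, and $|k/\Lambda|\le1$ for $|\kappa|\ge2|k|$. Consequently
\begin{equation}\label{eq:spread}
\E\|(1-\Pi_\alpha)W(z)w(z)\|^2\prec\frac{\alpha^2}\eps,\qquad\E\|k\Lambda^{-1}W(z)w(z)\|^2\prec\frac1\eps.
\end{equation}

\emph{Step 2: removing a thin layer.} Let $h:=\eps^{1-\delta}$. Fix $z$, and let $I=(z-2h,z+2h)$ and $I'=(z-4h,z+4h)$. The resolvent identity reads
\begin{equation}\label{eq:res}
\calG(z_1,z_2)=\calG^I(z_1,z_2)+\int_I\calG(z_1,z')W(z')\calG^I(z',z_2)dz',
\end{equation}
and likewise for $I'$. With Proposition \ref{prop:green} it gives, for $z'\le L$,
\begin{equation}\label{eq:hole}
\|\calE-\calE^I\|+\|\calE-\calE^{I'}\|\prec\seps,\qquad\|\calG(Z,z')-\calG^{I'}(Z,z')\|\prec\sqrt{\eps/\eta}\le\eps^{1/4}.
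\end{equation}
Using \eqref{eq:res} again, we split $\E\langle W(z)w(z),b(z)\rangle$ into
\begin{multline*}
\E\langle\calG^I(Z,z)W(z)w(z),\calE^I\rangle+\E\langle\calG^I(Z,z)W(z)w(z),\calE-\calE^I\rangle\\
+\int_I\E\langle W(z')\calG^I(z',z)W(z)w(z),b(z')\rangle dz'.
\end{multline*}
The first term vanishes, because $W(z)$ is centered and independent of $\nu^I$. In the second, decompose $W(z)w(z)$ with $\Pi_\alpha$. By Proposition \ref{prop:green}(iii), \eqref{eq:spread} and \eqref{eq:hole}, this term is $\prec\beta\alpha^{-2}+\alpha$. We choose $\alpha=\beta^{1/3}$, which makes it $\prec\eps^{\gamma/18}$.

In the third term, we replace $\calG^I(z',z)$ by $\calG_0(z',z)$. By Proposition \ref{prop:green}(ii) and \eqref{eq:spread}, the error is $\prec h\,\eps^{-1/2}\beta\,\eps^{-1/2}\prec\beta$. Let
\[
\calY(z',z):=W(z')\calG_0(z',z)W(z)w(z).
\]
Then $\E\|\calY\|\prec1/\eps$ by \eqref{eq:spread}. For $z'\in I$, the vector $\calY$ is independent of $\calG^{I'}(Z,z')^*\calE^{I'}$, which is within distance $\prec\eps^{1/4}$ of $b(z')$ by \eqref{eq:hole}. Also $\E\calY(z',z)=0$ for $z'\notin I$. Altogether,
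\begin{equation}\label{eq:loop}
\E\langle W(z)w(z),b(z)\rangle-\int_0^L\langle\E\calY(z',z),\E b(z')\rangle dz'\prec\eps^{\gamma/18}.
\end{equation}

\emph{Step 3: the deterministic term.} The integral kernel of $\calG_0$ is $-2ik\,e^{ik(|X|-z)}/(4\pi|X|)$. Therefore
\[
\int_0^L\E\calY(z',z)dz=\chi\,\big[\mathfrak k*(\chi w\1_{(0,L)})\big](\cdot,z'),\qquad\mathfrak k(X):=\frac{ik^3\eps}{8\pi}R_g\Big(\frac X\eps\Big)\frac{e^{ik(|X|-z)}}{|X|}.
\]
The kernel $\mathfrak k$ is supported in $|X|\le h$, its $L^1$ norm is $\prec1$, and its integral is $-\Sigma_\eps$. So the function above differs from $-\chi^2\Sigma_\eps w(z')$, in $L^2((0,L),L^2_x)$, by
\[
\prec h\sup_{0<z<L}\|\nabla_X(\chi w)\|+\sqrt h\prec\eps^{1/4}.
\]
The term $\sqrt h$ comes from the two ends of the slab. Integrating \eqref{eq:loop} in $z$ and inserting the result in \eqref{eq:stein} completes the proof.
\end{proof}

\section{The transmitted wave and proof of Theorem \ref{th:main}}\label{sec:proof1}

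Let $\calG^\nu$ be the Green operator of the true medium. Define
\[
\calD(\omega)\varphi:=\calG^\nu(Z,0)\varphi-e^{-L(\Gamma_\eps+\Sigma_\eps)(\omega)}\psi^\circ(Z).
\]
This is analytic in $\omega$ for $\Im\omega>0$. On $\Omega_\eps$, the bounds \eqref{eq:crude} and \eqref{eq:pos} and Lemma \ref{lem:parax} give
\begin{equation}\label{eq:Dcrude}
\|\calD(\omega)\|\lesssim\frac{\eps^{-3}}{\Im\omega},\qquad\Re\omega\in\mathfrak B,\quad0<\Im\omega\le\eta.
\end{equation}

Let $\Im\omega=\eta$. On $\Omega_\eps$ we have $\|\calD(\omega)\varphi\|\lesssim1$. Since $\nu-\nu^\emptyset\prec\eps^{3/2}$, the resolvent identity and Proposition \ref{prop:green} show that $\|(\calG^\nu-\calG^\emptyset)(Z,0)\varphi\|\prec\seps$ on this event. The event where Lemma \ref{lem:medium}(ii) fails is negligible. Propositions \ref{prop:approx} and \ref{prop:gran} thus imply, uniformly in $\Re\omega\in\mathfrak B$,
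\begin{equation}\label{eq:Dsmall}
\E\big[\1_{\Omega_\eps}\|\calD(\omega)\varphi\|^2\big]\prec\eps^{\gamma/18}.
\end{equation}

We now return to the time domain, identifying $x$ with $\seps y$. Let $d(s,y)$ be the difference to be estimated in Theorem \ref{th:main}. If $\Psi$ is replaced by $e^{\tau s}\Psi$, with $\tau>0$, the retarded solution is given by Laplace inversion on the line $\Im\omega=\tau$. By the energy inequality for \eqref{eq:wave}, this solution converges to $p_\eps$ locally in time as $\tau\downarrow0$. The paraxial term converges by \eqref{eq:pos} and dominated convergence. Hence, in the sense of distributions,
\[
d(s,\cdot)=\lim_{\tau\downarrow0}\frac1{2\pi}\int\calD(\xi+i\tau)\hat\Psi(\xi)e^{-i\xi s}d\xi.
\]
Introduce the almost analytic extension
\[
\tilde\Psi(\xi+iv):=\sum_{j=0}^{12}\frac{(iv)^j}{j!}\partial_\xi^j\hat\Psi(\xi),\qquad(\partial_v-i\partial_\xi)\tilde\Psi=-i\frac{v^{12}}{12!}\partial_\xi^{13}\hat\Psi(\xi).
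\]
Apply Stokes' formula to $\calD(\omega+i\tau)\tilde\Psi(\omega)e^{-i\omega s}$ in the strip $0\le\Im\omega\le\eta-\tau$, and let $\tau\downarrow0$. This gives
\[
d(s,\cdot)=\frac{e^{\eta s}}{2\pi}\int(\calD\tilde\Psi)(\xi+i\eta)e^{-i\xi s}d\xi+\frac i{2\pi}\int_0^\eta\frac{v^{12}e^{vs}}{12!}\int\calD(\xi+iv)\partial_\xi^{13}\hat\Psi(\xi)e^{-i\xi s}d\xi\,dv.
\]
For $s\le1/\eta$ the factors $e^{\eta s}$ and $e^{vs}$ are bounded. By Plancherel's formula and \eqref{eq:Dcrude}, the second term has norm $O(\eps^{-3}\eta^{12})=O(\eps)$ in $L^2(\{s\le1/\eta\})$. Plancherel's formula and \eqref{eq:Dsmall} apply to the first term. We obtain
\[
\E\Big[\1_{\Omega_\eps}\int_{-\infty}^{1/\eta}\!\int|d|^2dy\,ds\Big]\prec\eps^{\gamma/18}.
\]
Since $\gamma/18>2\gamma/50$ and $\Pro(\Omega_\eps)\to1$, Markov's inequality concludes the proof. \qed

\section{Proof of Theorem \ref{th:ray}}\label{sec:proof2}

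The fields $B_\eps$ and $B$ are Gaussian and stationary in $Y$. By Fernique's theorem and the Borel--Cantelli lemma, their derivatives of order at most $3$ are almost surely $O(\log^{1/2}(2+|Y|))$, uniformly in $z$. With $P=Q'-\nabla B(Q,z)$, the ray equation becomes
\[
Q'=P+\nabla B(Q,z),\qquad P'=-\nabla^2B(Q,z)\big(P+\nabla B(Q,z)\big).
\]
This system is continuous in $z$ and locally Lipschitz in $(Q,P)$. The quantity $N=2+|Q|+|P|$ satisfies $N'\le CN\log N$, so the solution is global. By Skorokhod's representation theorem we may assume that $B_\eps\to B$ almost surely. Then $Q_\eps\to Q$ in $C^1$ and $T_\eps\to T$ uniformly.

For $(s,y)$ in a compact set, the observation time in $p^{tr}_\eps$ differs from $Z$ by $O(\ell^2+\eps^{3/4})=o(1/K)$. The change of variables that defines $p_\eps^{tr}$ preserves the measure $ds\,dy$. By Theorem \ref{th:main}, we may therefore replace $p_\eps$ by the paraxial wave.

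Let $\omega\in\mathfrak B$ be real, $\hbar:=\eps/\ell^2\to0$, and $Y=x/\ell$. Equation \eqref{eq:schrod} reads
\[
\partial_z\psi^\circ=\frac{i\hbar}{2\omega}\Delta_Y\psi^\circ+\frac{i\omega}\hbar\chi(\ell Y)\,\partial_zB_\eps\,\psi^\circ.
\]
Write $Y=Q_\eps(z)+\sqrt\hbar\,y$ and $\psi^\circ=\exp\big(\frac{i\omega}\hbar(T_\eps+\sqrt\hbar\,Q_\eps'\cdot y)\big)\tilde\psi_\eps(y,z)$. This phase and this translation are the ones removed in the definition of $p^{tr}_\eps$. By \eqref{eq:ray},
\begin{equation}\label{eq:moving}
\partial_z\tilde\psi_\eps=\frac i{2\omega}\Delta_y\tilde\psi_\eps+i\omega\,\partial_z\Phi_\eps\,\tilde\psi_\eps,\qquad\tilde\psi_\eps|_{z=0}=\hat\Psi(\omega,\cdot),
\end{equation}
and this evolution is unitary. For $y$ in a bounded set and $\eps$ small, the cutoff $\chi$ equals $1$, so that
\[
\Phi_\eps(y,z)=\frac1\hbar\int_0^z\Big(\partial_zB_\eps(Q_\eps+\sqrt\hbar\,y,z')-\partial_zB_\eps(Q_\eps,z')-\sqrt\hbar\,y\cdot\nabla\partial_zB_\eps(Q_\eps,z')\Big)dz'.
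\]
Both $\Phi_\eps$ and $\nabla_y\Phi_\eps$ vanish at $y=0$. An integration by parts gives
\[
\nabla_y^2\Phi_\eps=\nabla^2B_\eps(Q_\eps(z)+\sqrt\hbar\,y,z)-\int_0^z\nabla^3B_\eps(Q_\eps+\sqrt\hbar\,y,z')\,Q_\eps'\,dz'\longrightarrow M(z).
\]
Hence $\Phi_\eps\to\frac12y\cdot M(z)y$ in $C^2_{loc}$, uniformly in $z$.

The Hamiltonian in \eqref{eq:lens} is quadratic, with continuous coefficients. Its propagator is metaplectic, so $f$ is continuous in $z$ with values in the Schwartz class \cite[Chapter 4]{folland}. Let $\chi_n(y)=\chi(y/n)$. The function $e^{i\omega\Phi_\eps}\chi_nf$ solves \eqref{eq:moving} up to the residual
\[
\frac i{2\omega}e^{i\omega\Phi_\eps}\Big(\chi_n(\nabla_y+i\omega My)^2f-(\nabla_y+i\omega\nabla_y\Phi_\eps)^2(\chi_nf)\Big).
\]
This residual tends to $0$ in $L^1((0,Z),L^2_y)$ when $\eps\to0$ and then $n\to\infty$. By unitarity and Duhamel's formula, $\tilde\psi_\eps(Z)\to e^{i\omega y\cdot M(Z)y/2}f(Z)$ in $L^2_y$.

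Finally, the multiplier $e^{-L(\Gamma_\eps+\Sigma_\eps-i\omega t_\eps)}$ is bounded by $1$ and converges almost everywhere to $e^{-L\Gamma_0}$. Dominated convergence in $\omega$ and Plancherel's formula complete the proof. \qed

\section{Proof of Theorem \ref{th:power}}\label{sec:proof3}

Let $\varpi=-i\omega$, and let $\delta'>0$ be small enough, depending on $\lambda$.

\paragraph{For $\lambda\in(0,2)$.} Take $U_\eps=0$, and let $V_\eps$ have covariance $e^{-|Y|^2/2}R(\zeta)$, with
\[
R(\zeta)=\int_{g_-}^{g_+}e^{-g|\zeta|}g^{\lambda-2}dg,\qquad g_+=\eps^{-\delta'}.
\]
If $\lambda>1$, take $g_-=0$ and $\gamma=\lambda-1$. If $\lambda\le1$, take $g_-=\eps^{\delta'}$ and $\gamma=1-\delta'(2-\lambda)$. Then $S(\xi)\lesssim\max(|\xi|,g_-)^{\lambda-2}$, and $R$ is bounded and Lipschitz with constants $O(\eps^{-2\delta'})$. By Dudley's bound \cite{adler}, assumption (V) holds.

For $z,z'\le L$, the covariance of $B_\eps$ is
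\[
\frac14e^{-|Y-Y'|^2/2}\int_0^z\!\!\int_0^{z'}\eps^{-\gamma}R\Big(\frac{u-u'}\eps\Big)du\,du'.
\]
For $\lambda>1$, the function $\eps^{-\gamma}R(u/\eps)$ increases to a multiple of $|u|^{-\gamma}$. For $\lambda\le1$, it converges weakly to $\frac2{2-\lambda}\dirac_0$. In both cases, the increments in $z$ of each $Y$-derivative of $B_\eps$ have variance $O(|z-z'|)$, which gives tightness by Kolmogorov's criterion. So $B_\eps$ converges to a fractional Brownian field with index $1-\gamma/2$ in the first case, and to a Brownian field in the second.

We have
\[
\Gamma_\eps=-\frac{\varpi^2}4\int_{g_-}^{g_+}\frac{g^{\lambda-2}dg}{g+2\varpi},\qquad\Gamma_\eps+\frac\varpi8R(0)=\frac\varpi8\int_{g_-}^{g_+}\frac{g^{\lambda-1}dg}{g+2\varpi}.
\]
Take $t_\eps=0$ for $\lambda>1$, and $t_\eps=R(0)/8$ for $\lambda<1$. The formula $\int_0^\infty g^{b-1}(g+u)^{-1}dg=\pi u^{b-1}/\sin(\pi b)$, valid for $0<b<1$, gives in both cases
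\[
\Gamma_0=\frac{2^{\lambda-4}\pi}{\sin(\pi\lambda)}\,\varpi^\lambda,\qquad\Re\Gamma_0=\frac{2^{\lambda-5}\pi}{\sin(\pi\lambda/2)}\,|\omega|^\lambda.
\]
For $\lambda=1$, take $t_\eps=\frac18\log(1/g_-)$. Then $\Gamma_0=-\frac\varpi8\log(2\varpi)$, whose real part is $\pi|\omega|/16$.

\paragraph{For $\lambda\in[2,3)$.} Take $V_\eps=0$, $\gamma=1/2$ and $t_\eps=0$. Let $U^{(j)}$ be independent copies of the centered indicator function of a union of unit balls with Poisson centers. Their covariance $C_0(|X|)$ is continuous, nonnegative and compactly supported. When $R_g$ is radial, the angular integration in \eqref{eq:symbols} gives
\[
\Sigma_\eps=\frac{\omega^2}4\int_0^\infty R_g(\rho)(1-e^{2i\omega\rho})d\rho.
\]
For $\lambda=2$, take $U_\eps(X)=\eps^{\delta'/2}U^{(0)}(\eps^{\delta'}X)$. By the Riemann--Lebesgue lemma, $\Gamma_0=\frac14\omega^2\int_0^\infty C_0$.

For $\lambda\in(2,3)$, let $n=\lceil\log(1/\eps)\rceil$ and $g_j=e^{j/n}$, and take
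\[
U_\eps(X)=\frac1{\sqrt n}\sum_{|j|\le\delta'n^2}g_j^{(\lambda-1)/2}\,U^{(j)}(g_jX).
\]
Assumption (U) holds. The Riemann sum $R_g(\rho)=n^{-1}\sum_jg_j^{\lambda-1}C_0(g_j\rho)$ is $O(\rho^{1-\lambda})$, and it converges to $A_0\rho^{1-\lambda}$ with $A_0=\int_0^\infty g^{\lambda-2}C_0(g)dg>0$. By dominated convergence,
\[
\Gamma_0=2^{\lambda-4}A_0\,\Gamma_{\!E}(2-\lambda)\,\varpi^\lambda,
\]
where $\Gamma_{\!E}$ is Euler's function. The real part is positive, since $\Gamma_{\!E}(2-\lambda)$ and $\cos(\pi\lambda/2)$ are both negative.

Whenever $\Gamma_0=c_\lambda\varpi^\lambda$, the symbol of $\calI_0$ is $-c_\lambda\varpi^{1+\lambda}$. This completes the proof. \qed

\section*{Conclusion}

The deterministic pulse deformation of the ODA theory does not require a layered medium. In the three-dimensional media considered here, wide-angle scattering acts on the front only through a causal operator built from two-point statistics. Small-angle scattering remains random, and under long-range correlations it reduces to a ray, a delay and a lens.

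Some questions remain. We do not treat transverse correlation lengths that lie well between the wavelength and $\ell$. The granular field has a finite, though diverging, range of dependence, and the stratified field is Gaussian. Finally, the method is confined by design to the front, and gives no information on the incoherent coda that carries the lost energy.

\appendix

\section{Proof of Lemma \ref{lem:medium}}

We use two standard facts. First, a centered polynomial of degree at most two in a Gaussian field is bounded, with overwhelming probability, by $\eps^{-\delta}$ times its standard deviation \cite[Chapter 6]{janson}. Second, pointwise bounds that hold with overwhelming probability hold uniformly on a bounded set, provided the function is Lipschitz with a constant polynomial in $1/\eps$. This follows from a union bound on a fine grid, and applies here because $\chi$ has compact support. Derivatives that fall on $\chi$ cost $O(1)\le1/\ell$.

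\paragraph{Proof of (i).} The bounds on $\nabla^j\nu_s$, for $j\le7$, follow from (V), the Borell--TIS inequality \cite{adler}, and a union bound over polynomially many unit cubes. They provide the Lipschitz constants needed in (i) and (ii). Let $V'$ be a derivative of $V_\eps$ as in (V). Then
\[
\operatorname{Var}\int_0^TV'(Y,\zeta)d\zeta\prec\int\min(T,|\xi|^{-1})^2(1+|\xi|^{\gamma-1})d\xi\lesssim T+T^{2-\gamma}.
\]
With $T=|z-z'|/\eps$, the variance of $\int_z^{z'}\nabla^j\nu_s$ is thus $\prec\eps^3(T+T^{2-\gamma})\ell^{-2j}\lesssim\ell^{4-2j}|z-z'|$. This gives the last bound for $|z-z'|\ge\eps^\gamma$. For shorter intervals it follows from the bound on $\nabla^j\nu_s$.

\paragraph{Proof of (ii).} The derivatives of $r$ are combinations of terms
\[
\seps\,\ell^{-j}\int_0^Te^{2i\omega\zeta}V'(Y,\zeta_0+\zeta)d\zeta.
\]
Since $\Im\omega=\eta$ and $\Re\omega\in\mathfrak B$, their variance is
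\[
\prec\eps\,\ell^{-2j}\int\frac{1+|\xi|^{\gamma-1}}{|2\omega+\xi|^2}d\xi\lesssim\ell^{-2j}\frac\eps\eta=\frac{\ell^{-2j}}K.
\]
This proves the bound on $r$. It also applies to $r_\infty$, defined as in \eqref{eq:rG} but with the medium continued to $z=+\infty$.

We have $r(z)=r_\infty(z)-e^{2ik(L-z)}r_\infty(L)$. The contribution of the second term to $\nabla^jG$ is $\prec|k|\seps K^{-1}K^{-1/2}\ell^{-j}\lesssim K^{-1/2}\ell^{-j}$. The contribution of $r_\infty$ to $G$ is
\[
\frac{\eps\omega^2}4\chi^2\int_0^T\!\!\int_\zeta^\infty e^{2i\omega(\zeta'-\zeta)}V_\eps(Y,\zeta)V_\eps(Y,\zeta')\,d\zeta'd\zeta,\qquad T=\frac z\eps.
\]
Its mean is exactly $\chi^2\Gamma_\eps z$. The Fourier transform of the kernel in $(\zeta,\zeta')$ is bounded by a multiple of $\min(T,|\xi+\xi'|^{-1})/|2\omega+\xi'|$. By Wick's formula, the double integral and its $Y$-derivatives of order at most two, multiplied by $\eps$, have variance
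\[
\prec\eps^2\iint\min(T,|\xi+\xi'|^{-1})^2\,\frac{(1+|\xi|^{\gamma-1})(1+|\xi'|^{\gamma-1})}{|2\omega+\xi'|^2}\,d\xi\,d\xi'.
\]
The integral in $\xi$ is $O(T+T^{2-\gamma})$ for all $\xi'$, and $O(1/\eps)$ for $|\xi'|\ge\omega_-$. For $|\xi'|\le\omega_-$, the denominator is bounded below. The variance is therefore $\prec\eps^\gamma+\eps/\eta\lesssim\eps^{\gamma/2}$, which proves the bound on $G_1$.

\paragraph{Proof of (iii).} Let $\phi$ be a smooth probability density on $\R^3$ at scale $b=\eps^{6/7}$. The Dirac mass at the origin equals $\phi+\dv_X\mathbf k$, where
\[
\mathbf k:=\int\!\!\int_0^1X'\,\dirac_{tX'}\,\phi(X')\,dt\,dX'
\]
is a vector measure of total variation $O(b)$. Set $\mu_g=\phi*(\nu_g\1_{z\notin I})$ and $\bh=\mathbf k*(\nu_g\1_{z\notin I})$. Then $\bh\prec\eps^{1/2+6/7}$.

To estimate $\mu_g$ at a point, divide the support of $\phi$ into $O((b/h)^3)$ cubes of side $h=\eps^{1-\delta}$. Each cube contributes a centered variable of size $\prec\seps(h/b)^3$. These variables split into $27$ families of independent ones. Hoeffding's inequality and a union bound give $\mu_g\prec\seps(\eps/b)^{3/2}=\eps^{5/7}$, uniformly and with overwhelming probability. Since $K\le\eps^{-2/3}$, both $K\eps^{-2}|\bh|^2$ and $K|\mu_g|$ are $\prec\eps^{1/21}$. \qed

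\begin{thebibliography}{99}
\bibitem{adler} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.
\bibitem{bkr} G. Bal, T. Komorowski and L. Ryzhik, Asymptotics of the solutions of the random Schr\"odinger equation, \emph{Arch. Ration. Mech. Anal.} 200 (2011).
\bibitem{bgs} L. Borcea, J. Garnier and K. S{\o}lna, Paraxial wave propagation in random media with long-range correlations, arXiv:2205.04451.
\bibitem{clouet} J.-F. Clouet and J.-P. Fouque, Spreading of a pulse travelling in random media, \emph{Ann. Appl. Probab.} 4 (1994).
\bibitem{ct} J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973).
\bibitem{folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.
\bibitem{fouque} J.-P. Fouque, J. Garnier, G. Papanicolaou and K. S{\o}lna, \emph{Wave Propagation and Time Reversal in Randomly Layered Media}, Springer, 2007.
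\bibitem{gs-coupled} J. Garnier and K. S{\o}lna, Coupled paraxial wave equations in random media in the white-noise regime, \emph{Ann. Appl. Probab.} 19 (2009).
\bibitem{gs-scaling} J. Garnier and K. S{\o}lna, Scaling limits for wave pulse transmission and reflection operators, \emph{Wave Motion} 46 (2009).
\bibitem{gs-long} J. Garnier and K. S{\o}lna, Pulse propagation in random media with long-range correlation, \emph{Multiscale Model. Simul.} 7 (2009).
\bibitem{gs-frac} J. Garnier and K. S{\o}lna, Effective fractional acoustic wave equations in one-dimensional random multiscale media, \emph{J. Acoust. Soc. Am.} 127 (2010).
\bibitem{gomez} C. Gomez, An effective fractional paraxial wave equation for wave-fronts in randomly layered media with long-range correlations, arXiv:2207.06163.
\bibitem{gp} C. Gomez and O. Pinaud, Fractional white-noise limit and paraxial approximation for waves in random media, \emph{Arch. Ration. Mech. Anal.} 226 (2017).
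\bibitem{hepp} K. Hepp, The classical limit for quantum mechanical correlation functions, \emph{Comm. Math. Phys.} 35 (1974).
\bibitem{holm} S. Holm, \emph{Waves with Power-Law Attenuation}, Springer, 2019.
\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{kk} F. C. Karal and J. B. Keller, Elastic, electromagnetic, and other waves in a random medium, \emph{J. Math. Phys.} 5 (1964).
\bibitem{ls} J. Lukkarinen and H. Spohn, Kinetic limit for wave propagation in a random medium, \emph{Arch. Ration. Mech. Anal.} 183 (2007).
\bibitem{oda} R. F. O'Doherty and N. A. Anstey, Reflections on amplitudes, \emph{Geophys. Prospect.} 19 (1971).
\bibitem{sp} K. S{\o}lna and G. Papanicolaou, Ray theory for a locally layered random medium, \emph{Waves Random Media} 10 (2000).
\end{thebibliography}

\end{document}
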